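\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\I{\mathbf{I}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\G{\varGamma}
\def\imp{\Rightarrow}
\def\sub{\subseteq}
\def\join{{\textstyle\bigvee}}
\def\meet{{\textstyle\bigwedge}}

\title{Short Proofs of Two Theorems on Tangled Closure Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldblatt and Hodkinson proved that every finite tangled closure algebra embeds into an open relativisation of any dissectable one, and that some tangled closure algebra has no complete extension. We derive both theorems directly from the axioms. The first comes from a single induction, which makes one dissection for each cluster of atoms and does not presuppose the McKinsey-Tarski embedding theorems. For the second we give an explicit countable algebra of subsets of $\{\pm 1/n:n\geq 1\}$, in which the tangled closure of a family is just the closure of its intersection.
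\end{abstract}

\emph{Keywords}: closure algebra, tangled closure, greatest fixed point, cluster, dissectable, complete extension.

\section{Introduction}

Two basic results of McKinsey and Tarski \cite{MT} relate abstract closure algebras to topology. Every finite closure algebra occurs below some open element of any \emph{dissectable} algebra, for instance the powerset algebra of the real line. And every closure algebra, finite or not, can be realised by subsets of some space.

The \emph{tangled closure} of finitely many subsets of a space is the largest set in which the trace of each of them is dense. It has its origin in the work of Dawar and Otto \cite{DO} on bisimulation-invariance over finite transitive models, and was given its name and its topological interpretation by Fern\'andez-Duque \cite{FD}. Goldblatt and Hodkinson \cite{GH} axiomatised it by equations, and found that the first of the two results survives the addition of this operation while the second fails. Their positive theorem embeds a finite tangled closure algebra into the relativisation of a dissectable one to some open element. Any non-zero open element will do if the finite algebra is well-connected, or if the dissectable one is totally disconnected. Their negative theorem gives a tangled closure algebra that embeds into no complete one.

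This paper gives simpler proofs of both theorems, in full. The positive one is obtained in \cite{GH} by quoting two embedding theorems from \cite{MT}, transferring them to the new operation, and reducing the general case to the well-connected case by adjoining a point to a quasi-order. Here all three cases are instances of one short induction (Lemma \ref{lem:main}), which uses only the definition of dissectability. The negative theorem is obtained in \cite{GH} from a free algebra, a compactness argument over finite models, and a quotient built from ultrafilters. Another route is provided by a general theorem of Santocanale \cite{San}, which uses a reduced power. Here the counterexample is simply written down, and its axioms follow from the fact that each of its non-empty sets has a greatest element. No result from the literature is assumed in either proof.

\section{Tangled Closure}

We recall the definitions of \cite{GH}. In a Boolean algebra, $a-b$ means $a\land -b$ and $a\imp b$ means $-a\lor b$. A \emph{partition} of $a$ is a finite family of pairwise disjoint elements with join $a$. The algebras named $A$ and $B$ below are assumed to have $0\ne 1$.

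A \emph{closure algebra} is a Boolean algebra with an operation $\C$ satisfying
\[
\C 0=0,\qquad \C(a\lor b)=\C a\lor\C b,\qquad a\leq\C a=\C\C a.
\]
Its interior operation is $\I a=-\C{-a}$. We call $a$ \emph{closed} if $\C a=a$, and \emph{open} if $\I a=a$. Finite meets of closed elements are closed, and finite joins of open elements are open. Each finite non-empty set $\G$ of elements determines the monotonic function
\[
f_\G(a)=\meet_{\g\in\G}\C(\g\land a).
\]
A \emph{tangled closure algebra} is a closure algebra with a further operation, assigning to each such $\G$ an element $\C^t\G$, such that $\C^t\{a\}=\C a$ and
\begin{description}
\item[Fix:] $\C^t\G\leq f_\G(\C^t\G)$,
\item[Ind:] $\I(a\imp f_\G(a))\land a\leq\C^t\G$.
\end{description}
When $a\leq f_\G(a)$, the left side of Ind equals $a$. Together with Fix, this shows that
\begin{equation}\label{gfp}
\C^t\G\text{ is the greatest element $a$ with }a\leq f_\G(a).
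\end{equation}
In the powerset algebra of a topological space, $\C^t\G$ is defined as the union of all sets $a$ with $a\sub f_\G(a)$, and \eqref{gfp} holds because $f_\G$ is monotonic. The only property of $\C^t$ that we use in the target of an embedding is \eqref{gfp}, so our arguments apply directly to spaces.

\section{Homomorphisms and Relativisation}

A \emph{homomorphism} is a Boolean homomorphism $h$ with $h(\C^t\G)=\C^t(h\G)$ for all $\G$, where $h\G=\{h\g:\g\in\G\}$. In particular it preserves $\C$. An \emph{embedding} is an injective homomorphism. The \emph{relativisation} $B_\a$ of a tangled closure algebra $B$ to an element $\a$ is the Boolean algebra $\{b\in B:b\leq\a\}$, with unit $\a$, carrying the operations $b\mapsto\a\land\C b$ and $\G\mapsto\a\land\C^t\G$.

For maps with finite domain, only $\C$ needs to be checked. This is essentially \cite[Theorem 3.2]{GH}. We prove it by the usual iteration from the top element, in a form that includes the relativisation.

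\begin{lemma}\label{lem:finite}
Let $A$ and $B$ be tangled closure algebras, with $A$ finite. Let $h:A\to B_\a$ be a Boolean homomorphism with $h(\C a)=\a\land\C(ha)$ for all $a\in A$. Then $h(\C^t\G)=\a\land\C^t(h\G)$ for all non-empty $\G\sub A$.
\end{lemma}

\begin{proof}
Put $f=f_\G$, $g=f_{h\G}$ and $t=\C^t(h\G)$. By hypothesis $h(fa)=\a\land g(ha)$. So Fix gives $h(\C^t\G)\leq\a\land g(h(\C^t\G))$, and then $h(\C^t\G)\leq\a\land t$ by \eqref{gfp}.

Conversely, $t\leq g(t)=g(\a\land t)$, since every member of $h\G$ is below $\a$. Thus $\a\land t\leq ha$ implies $\a\land t\leq h(fa)$. Starting from $a=1$, we get $\a\land t\leq h(f^n1)$ for all $n$. As $A$ is finite, the decreasing sequence $f^n1$ reaches a fixed point of $f$, which is below $\C^t\G$ by \eqref{gfp}. Hence $\a\land t\leq h(\C^t\G)$.
\end{proof}

\section{Dissectable Algebras}

Write $\partial u=\C u-u$ for the boundary of an open element $u$. If $u$ and $v$ are disjoint and open, then each is disjoint from the closure of the other, so
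\begin{equation}\label{add}
\partial(u\lor v)=\partial u\lor\partial v.
\end{equation}
A closure algebra is \emph{dissectable} if, for all $r,s\geq 0$, each non-zero open $u$ has a partition into non-zero elements $\a_1,\dots,\a_r,\b_0,\dots,\b_s$, with the $\a_i$ open, such that every $\partial\a_i$ and every $\C\b_j$ is equal to
\begin{equation}\label{dissect}
c=\C u-(\a_1\lor\dots\lor\a_r)=\b_0\lor\dots\lor\b_s\lor\partial u.
\end{equation}
The standard examples are the powerset algebras of metric spaces without isolated points \cite{MT,RS}. A closure algebra is \emph{well-connected} if any two non-zero closed elements have non-zero meet. It is \emph{totally disconnected} if each non-zero open element has a partition into two non-zero open elements.

A \emph{cluster} of a quasi-ordered set $(S,\preceq)$ is an equivalence class of the relation $x\preceq y\preceq x$. The idea of assigning the $\b_j$ to a lowest cluster and the $\a_i$ to the part above it, while keeping track of boundaries, goes back to McKinsey and Tarski \cite{MT}. For later arguments of this kind see \cite{RS,GHspatial,BBLM}. The usual procedure solves a separate smaller problem inside each $\a_i$ and then glues the solutions together. We instead let each point $x$ hold an open element $u_x$, and add to it whatever piece $x$ receives from a dissection. There is then just one smaller problem and nothing to glue, and $S$ need not have a least cluster.

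\begin{lemma}\label{lem:main}
Let $(S,\preceq)$ be a finite quasi-ordered set, and let $(u_x)_{x\in S}$ be pairwise disjoint open elements of a dissectable closure algebra. Suppose that for each $y\in S$ there is an $x\preceq y$ with $u_x\ne 0$. Then $\join_{x\in S}u_x$ has a partition into non-zero elements $(e_x)_{x\in S}$ such that
\begin{equation}\label{goal}
\C e_y=\bigvee_{x\preceq y}(e_x\lor\partial u_x)\qquad\text{for all }y\in S.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|S|$, the empty case being trivial. Choose a minimal cluster $K$. Let $T=S\setminus K$, and let $L$ be the set of points of $T$ lying above $K$.

The open element $u=\join_{x\in K}u_x$ is non-zero, by the hypothesis and the minimality of $K$. Dissect it, with the $\b_j$ relabelled as $(e_x)_{x\in K}$ and the $\a_i$ as $(p_x)_{x\in L}$. By \eqref{dissect} and \eqref{add}, the common value of these $\C e_x$ and $\partial p_x$ is
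\begin{equation}\label{c}
c=\bigvee_{x\in K}(e_x\lor\partial u_x).
\end{equation}
This gives \eqref{goal} for $y\in K$.

Now put $v_x=u_x\lor p_x$ for $x\in L$, and $v_x=u_x$ for $x\in T\setminus L$. These elements are open and pairwise disjoint. They satisfy the hypothesis of the lemma on $T$: if $y\in L$ then $v_y\ne0$, while if $y\in T\setminus L$ then every $x\preceq y$ lies in $T\setminus L$ and has $v_x=u_x$. By induction, $\join_{x\in T}v_x$ has a partition into non-zero elements $(e_x)_{x\in T}$ with
\[
\C e_y=\bigvee_{x\in T,\ x\preceq y}(e_x\lor\partial v_x)\qquad\text{for all }y\in T.
\]
Together with $(e_x)_{x\in K}$, they partition $\join_{x\in S}u_x$.

For $y\in T\setminus L$ the last equation is already \eqref{goal}. For $y\in L$, note that $\partial v_x=\partial u_x\lor c$ for all $x\in L$, including $x=y$, by \eqref{add}. So
\[
\C e_y=c\lor\bigvee_{x\in T,\ x\preceq y}(e_x\lor\partial u_x),
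\]
and substituting \eqref{c} gives \eqref{goal}.
\end{proof}

The next result comprises Theorems 4.1--4.3 of \cite{GH}.

\begin{theorem}\label{thm:embed}
Let $A$ and $B$ be tangled closure algebras, with $A$ finite and $B$ dissectable. Then $A$ embeds into $B_\a$
\begin{enumerate}[\rm(1)]
\item for some non-zero open $\a$;
\item for every non-zero open $\a$, if $A$ is well-connected;
\item for every non-zero open $\a$, if $B$ is totally disconnected.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the set of atoms of $A$, quasi-ordered by putting $x\preceq y$ iff $x\leq\C y$. In each case we choose a family $(u_x)_{x\in S}$ with join $\a$ that satisfies the hypothesis of Lemma \ref{lem:main}.
\begin{enumerate}[\rm(1)]
\item Take the open pieces $\a_i$ of a dissection of $1$ with $r=|S|$, and let $\a$ be their join.
\item The meet $\meet_{y\in S}\C y$ is non-zero, so some atom $z$ has $z\preceq y$ for all $y$. Take $u_z=\a$ and all other $u_x=0$.
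\item Split $\a$ repeatedly, to partition it into $|S|$ non-zero open elements.
\end{enumerate}
The lemma gives a partition of $\a$ into non-zero elements $(e_x)_{x\in S}$, so
\[
h(a)=\join\{e_x:x\in S,\ x\leq a\}
\]
defines an injective Boolean homomorphism $h:A\to B_\a$. By \eqref{add}, each $\partial u_x$ is below $\partial\a$ and hence disjoint from $\a$. Therefore \eqref{goal} gives, for each atom $y$,
\[
\a\land\C(hy)=\join_{x\preceq y}e_x=h(\C y).
\]
Both sides preserve finite joins, so the equation $\a\land\C(ha)=h(\C a)$ holds for all $a\in A$. By Lemma \ref{lem:finite}, $h$ preserves tangled closure.
\end{proof}

\section{No Completion}

Santocanale \cite[Example 2.2]{San} identified a general obstruction to completing an algebra with fixed point operations. In the order-dual form relevant here, it is a sequence whose join, if it existed, would satisfy $b\leq f(b)$ without lying below the greatest fixed point of $f$. He produces such a sequence in a reduced power of any algebra in which the finite approximants to the fixed point are all distinct. The proof in \cite[Section 5]{GH} ends with the same obstruction, and so does ours. The simplification lies in the construction of the algebra.

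We use a chain of type $\omega+\omega^*$. Placing an ascending chain beneath a descending one, so that every non-empty admissible set has a maximal point, is a familiar device in modal logic. For related non-completability results about modal algebras, see the work of Kowalski and Litak \cite{KL}. Its use here is that it makes tangled closure trivial to compute.

Give the set
\[
X=\{-1,-\tfrac12,-\tfrac13,\dots\}\cup\{\dots,\tfrac13,\tfrac12,1\}
\]
its numerical order, and let $q=\{\pm1/n:n\text{ is even}\}$. Let $A$ be the countable Boolean algebra of those subsets of $X$ that differ by a finite set from one of $\emptyset$, $q$, $-q$, $X$.

Every non-empty $a\in A$ has a greatest element. Indeed, if $a$ is infinite then it contains a positive point, and only finitely many points of $X$ lie above that one. So the downward closure
\[
\C a=\{x\in X:x\leq y\text{ for some }y\in a\}
\]
of a non-empty $a\in A$ is finite if $\max a<0$, and cofinite if $\max a>0$. Thus $A$ is closed under $\C$, and is a closure algebra in which $x\in\I a$ iff all $y\geq x$ belong to $a$. Define
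\[
\C^t\G=\C\big({\textstyle\bigcap}\G\big).
\]

\begin{lemma}
With these operations, $A$ is a tangled closure algebra.
\end{lemma}

\begin{proof}
Clearly $\C^t\{a\}=\C a$. For Fix, apply $\C$ to the inclusion $\bigcap\G\sub\g\cap\C^t\G$, for each $\g\in\G$.

For Ind, let $x\in\I(a\imp f_\G(a))\cap a$ and $m=\max a$. Since $x\leq m\in a$, we have $m\in f_\G(a)$. So each $\g\in\G$ contains a point of $a$ that is $\geq m$, and this point can only be $m$. Hence $x\leq m\in\bigcap\G$, giving $x\in\C^t\G$.
\end{proof}

\begin{theorem}\label{thm:nocomp}
$A$ has no embedding into a complete tangled closure algebra, or even into a countably complete one.
\end{theorem}

\begin{proof}
Suppose that $h$ is such an embedding. Let $\G=\{q,-q\}$, so that $\C^t\G=\emptyset$. Put $b_n=h\{-1/n\}$ and $b=\join_{n\geq1}b_n$. Then $b\ne0$, as $h$ is injective.

Given $n$ and $\g\in\G$, choose $k\geq n$ with $-1/k\in\g$. Then $\{-1/n\}\sub\C(\g\cap\{-1/k\})$, so
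\[
b_n\leq\C(h\g\land b_k)\leq\C(h\g\land b).
\]
As $n$ and $\g$ were arbitrary, $b\leq f_{h\G}(b)$. By \eqref{gfp}, $b\leq\C^t(h\G)=h(\C^t\G)=0$, a contradiction.
\end{proof}

In particular $A$ has no MacNeille completion, and no representation by subsets of a topological space. The failure can be seen in the powerset of $X$ itself, with downward closure as $\C$. The inclusion of $A$ into this algebra preserves $\C$, but there the tangled closure of $\{q,-q\}$ is the set of negative points, whereas in $A$ it is empty. So the same example shows that finiteness cannot be dropped from Lemma \ref{lem:finite}.

\end{document}
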